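\documentclass[twocolumn,notitlepage,nofootinbib,amsmath,amssymb,aps,prd]{revtex4-1}
\usepackage{amsthm}
\usepackage{hyperref}
\def\dd{{\rm d}}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}

\begin{document}

\title{Gentle and unbounded spaghettification in effective LQG dust collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geodesic deviation is known to stay finite at the shell-crossing singularities of effective loop quantum gravity when the dust is marginally bound, the observer is comoving and the crossing is simple. We remove these three restrictions. For any energy function, the deviation along the dust flow is finite if and only if the crossing is simple; otherwise it diverges as the inverse first or second power of the remaining proper time. Such degenerate crossings do not exist in general relativity, but in the effective theory they are stable. Among stars whose density vanishes at the surface, one occurs in every marginally bound star and in every star released from rest with mean density below $27/32$ of the critical value. At simple crossings we prove finite deviation along all causal geodesics, apart from at most one direction of arrival, and with no exception where crossing first sets in. Finally, we show that the exact separation of two particles at a generic degenerate crossing scales as the $4/5$ power of their initial relative velocity.
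\end{abstract}

\maketitle

\section{Introduction}

A spherical dust cloud obeying Einstein's equations can become singular in two ways. Its shells can be focused to zero areal radius, or they can overtake one another at finite radius and produce a shell-crossing singularity (SCS) \cite{HL}. Density and curvature diverge in both cases, but classical SCSs are weak in the sense of Tipler \cite{Tipler}. Newman established this for null geodesics \cite{Newman}, and Nolan for radial timelike geodesics of marginally bound models \cite{Nolan}. Szekeres and Lun found that the deviation between particles stays finite \cite{SL}. This weakness is the usual reason for continuing spacetime through an SCS; see \cite{Bick} for recent rigorous work on that problem.

In effective models inspired by loop quantum gravity (LQG), each shell follows the dynamics of loop quantum cosmology \cite{APS} and bounces at planckian density \cite{HKSW,GLSW}. Shell crossing then becomes the main obstacle to a regular evolution. It occurs for every marginally bound star with continuous, compactly supported density \cite{FHW}, and it also appears beyond the marginally bound case \cite{CFW} and in models with an asymmetric bounce \cite{GLR,FGR}. Continuations by shocks \cite{HKSW,CFW} and by thin shells \cite{BF} have been proposed.

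The tidal effects of these singularities were computed by Fazzini \cite{Fazzini}. He showed that the radial tidal force at a post-bounce SCS is infinite and stretching, while the radial deviation remains finite, and he called this gentle spaghettification. His analysis concerns comoving observers in marginally bound dust. It also assumes that the radial derivative of the areal radius has a simple zero in time, the double zero being set aside as fine-tuned. Later work has taken the absence of infinite stretching as a general property of effective SCSs \cite{FGR}. Tidal forces in the quantum Oppenheimer--Snyder black hole are studied in \cite{IQ}.

Here we ask exactly when spaghettification is gentle. Along the dust flow, and for any energy function, the answer is: precisely at simple zeros (Theorem~\ref{dust}). At a multiple zero the deviation grows faster than at the Schwarzschild singularity. Moreover, a multiple zero is fine-tuned only for a given shell. For the star as a whole it is unavoidable under a very weak condition, which holds for all marginally bound stars and for stars released from rest (Theorem~\ref{critical}). It can even be the first singularity of the spacetime. In the positive direction, we extend the gentleness of simple crossings to non-comoving and non-radial causal geodesics, for any dynamics of the shells (Theorem~\ref{causal}). We then go beyond the Jacobi equation and find the scaling law that replaces the divergence for particles at finite separation (Theorem~\ref{finite}).

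\section{Dust collapse with an arbitrary energy function}

In Lema\^itre--Tolman--Bondi (LTB) coordinates the metric is
\begin{equation}
\dd s^2=-\dd t^2+X^2\dd R^2+r^2\dd\Omega^2 ,\qquad X=\frac{r'}{W},
\label{metric}
\end{equation}
where $W=\sqrt{1+\varepsilon(R)}>0$. Dots and primes denote $\partial_t$ and $\partial_R$. With $F(R)=2Gm(R)$, the dust density is $\rho=F'/(8\pi Gr^2r')$. Setting the Barbero--Immirzi parameter to one, the effective equation is \cite{GLSW,FHW}
\begin{equation}
\frac{\dot r^2}{r^2}=Q(1-\Delta Q),\qquad Q=\frac{F}{r^3}+\frac{\varepsilon}{r^2},
\label{friedmann}
\end{equation}
where $\Delta$ is the area gap. The critical density is $\rho_c=3/(8\pi G\Delta)$.

To pass smoothly through turning points we use the connection variable $b$ of loop quantum cosmology, and write \eqref{friedmann} as
\begin{equation}
\dot r=-\frac r2 f_b,\qquad \dot b=N\equiv\frac{F}{2r^3}+f,\qquad Q=f .
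\label{system}
\end{equation}
Here $f(b)=\sin^2(\sqrt\Delta\,b)/\Delta$, and subscripts on $f$ denote derivatives. The first two equations preserve the third, since they give $\partial_t(Q-f)=f_b(Q-f)$. General relativity corresponds to $f=b^2$.

The Hubble rate obeys $|\dot r/r|\le H_h\equiv1/(2\sqrt\Delta)$. Thus $r$ stays positive and finite, and it is analytic in $t$. The variable $b$ increases. A shell bounces at $b=\pi/(2\sqrt\Delta)$ and reaches the maximal expansion rate $H_h$ at
\begin{equation}
b_h=\frac{3\pi}{4\sqrt\Delta},\qquad f(b_h)=\frac1{2\Delta},\qquad f_{bb}(b_h)=0 .
\end{equation}

Consider a shell with $F,F'>0$ and with $r'>0$ initially. Its \emph{crossing time} $t_1(R)$ is the first zero of $r'(\cdot,R)$, if there is one. Writing $s=t_1-t$, we have
\begin{equation}
X=Ks^n\,[1+O(s)],\qquad K>0 .
\label{order}
\end{equation}
We call the crossing \emph{simple} if $n=1$. If $n\ge2$ we call the crossing \emph{degenerate} and the shell \emph{critical}.

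\begin{lemma}
At a zero of $r'$,
\begin{align}
\dot r'&=-\frac r2 f_{bb}\,b' ,\label{first}\\
\ddot r'&=-\frac r2 Nf_{bbb}\,b'-\frac{f_{bb}F'}{4r^2}.\label{second}
\end{align}
In general relativity every crossing is simple, while in the effective theory $n\le3$. At a simple crossing of an expanding shell of the effective theory, the radial tidal force $\ddot X/X$ tends to $+\infty$ if $Q>1/(2\Delta)$ and to $-\infty$ if $Q<1/(2\Delta)$.
\end{lemma}

The proof is in Appendix~\ref{appLemma}. The last statement extends the sign found in \cite{Fazzini} to arbitrary $\varepsilon$. The key consequence of \eqref{first} is that any crossing at $b=b_h$ is degenerate.

\section{Initial profiles and critical shells}

We set $r(t_0,R)=R$ and write $F=R^3\hat F$. Then $\Delta\hat F=\bar\rho/\rho_c$, where $\bar\rho(R)$ is the initial mean density inside the shell. By a \emph{star} we mean smooth data $\hat F>0$ and $b_0=b(t_0,\cdot)$ on an interval $[0,R_s]$ such that:
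\begin{enumerate}
\item $0\le b_0<\pi/(2\sqrt\Delta)$, so that no shell has bounced yet;
\item $\varepsilon=R^2[f(b_0)-\hat F]>-1$;
\item the initial density $\rho_0$ is positive on $[0,R_s)$ and vanishes at $R_s$.
\end{enumerate}
A star is marginally bound if $\varepsilon=0$, and released from rest if $b_0=0$. We do not assume that $\rho_0$ is monotonic.

In terms of $a=r/R$, the system \eqref{system} is regular at $R=0$. In particular $r'(t,0)=a(t,0)>0$. Since $\dot b>0$ and $\dot b\ge f(b)$, each shell reaches $b_h$ at a finite time $t_h(R)$, which is smooth on $[0,R_s]$. Let $r_h(R)$ be its radius at that time.

\begin{theorem}\label{critical}
(a) A star contains a critical shell if two of its shells $0<R_a<R_b<R_s$ satisfy
\begin{equation}
t_h(R_b)-t_h(R_a)\ \ge\ 2\sqrt\Delta\,\ln\frac{r_h(R_b)}{r_h(R_a)} .
\label{criterion}
\end{equation}
(b) Two such shells exist in every marginally bound star, and in every star released from rest with $\bar\rho(R_s)<\frac{27}{32}\rho_c$. They also exist in every star whose data $(\hat F,b_0)$ are uniformly close enough to those of one of these.
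\end{theorem}

The right side of \eqref{criterion} is a Planck time multiplied by a logarithm. A critical shell therefore appears as soon as some outer shell lags behind an inner one by more than this amount.

\begin{proof}
(a) Let $\Phi=t_h-2\sqrt\Delta\ln r_h$. From $r_h'=r'+\dot r\,t_h'$ and $\dot r=H_hr_h$ we get
\begin{equation}
r'(t_h(R),R)=-H_h\,r_h\,\Phi'(R).
\end{equation}
By \eqref{criterion} and the mean value theorem, $\Phi'(R_1)\ge0$ for some $R_1\in(R_a,R_b)$. The continuous function
\begin{equation}
R\ \longmapsto\ \min_{t_0\le t\le t_h(R)}r'(t,R)
\end{equation}
is then positive at $0$ and non-positive at $R_1$, so it vanishes at some $R_*\in(0,R_1]$. On this shell $r'\ge0$ throughout $[t_0,t_h]$, and $r'$ has a first zero $t_*\in(t_0,t_h]$. If $t_*<t_h$, this zero is an interior minimum and $\dot r'=0$. If $t_*=t_h$, then $\dot r'=0$ by \eqref{first}. In both cases the shell is critical.

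(b) It suffices to show $\Phi'(R_s)>0$. Then \eqref{criterion} holds strictly for two shells near the surface, and the strict inequality persists by continuous dependence on the data.

For $\varepsilon=0$ the solution is \cite{GLSW}
\begin{equation}
r^3=F\Delta(1+u^2),\qquad u=\frac{t-\alpha(R)}{T},\qquad T=\frac{2\sqrt\Delta}{3}.
\label{solution}
\end{equation}
The bounce time is $\alpha=t_0+TA$, with $A=\sqrt{\rho_c/\bar\rho-1}$. Hence $t_h=\alpha+T$, $r_h^3=2F\Delta$ and $\Phi'=\alpha'-TF'/F$. At the surface $F'=0$ and $\alpha'>0$, so $\Phi'>0$. Stars released from rest are treated in Appendix~\ref{appRest}.
\end{proof}

Part (a) uses only that all shells reach, with $N>0$, an inflection point of $f$ at which they expand. It therefore holds for any polymerization of the form \eqref{system} with this property, once $2\sqrt\Delta$ is replaced by the inverse Hubble rate at that point.

In the marginally bound case the critical shell can be located explicitly. Differentiating \eqref{solution} gives
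\begin{equation}
X=\frac{(F\Delta)^{1/3}F'}{3F}\,\frac{u^2-2\beta u+1}{(1+u^2)^{2/3}},
\label{Xmarginal}
\end{equation}
where
\begin{equation}
\beta=\frac{F\alpha'}{TF'}=\frac{1+A^2}{2A}\left(\frac{\bar\rho}{\rho_0}-1\right).
\label{beta}
\end{equation}
The threshold $|\beta|\ge1$ for shell crossing was found in \cite{FHW}. For $\beta\ge1$ the crossing is at $u_1=\beta-\sqrt{\beta^2-1}$, and $\beta=1$ is the double root excluded in \cite{Fazzini}. But $\beta$ is continuous, vanishes at the center and tends to $+\infty$ at the surface. Every marginally bound star thus has a shell with $\beta=1$, and this argument needs only continuity of $\rho_0$.

A crossing with $X'\neq0$, simple or not, is preceded by crossings of neighboring shells. A particular continuation past those might change the geometry before it is reached. The next result, proved in Appendix~\ref{appFirst}, shows that this cannot rule out degenerate crossings in general.

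\begin{proposition}
There are marginally bound stars with smooth, decreasing density for which $X>0$ at all points with $t\le t_*$, except at one point $(t_*,R_*)$. There $X$ has a zero which is a nondegenerate local minimum in $(t,R)$, so that $n=2$. The initial density can be arbitrarily low and the mass inside $R_*$ arbitrarily large.
\end{proposition}

\section{Geodesic deviation along the dust flow}

We say that a causal geodesic ends \emph{gently} if two conditions hold. First, every Jacobi field orthogonal to it has a finite limit in a parallel frame (modulo the tangent, for null geodesics). Second, the volume or area spanned by the Jacobi fields that vanish at a sufficiently late point has a nonzero limit. Such an endpoint is weak in the sense of Tipler \cite{Tipler}. An endpoint with an unbounded Jacobi field is deformationally strong \cite{Nolan,Ori}.

The comoving orthonormal frame is parallel along the dust worldlines. In this frame the radial and angular deviations obey \cite{SL,Fazzini}
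\begin{equation}
\ddot\xi=\frac{\ddot X}{X}\,\xi,\qquad \ddot\xi_\perp=\frac{\ddot r}{r}\,\xi_\perp .
\label{jacobi}
\end{equation}
Since $X$ solves the first equation, the Wronskian $w=X\dot\xi-\dot X\xi$ is constant. The fields with $w=0$ join neighboring dust shells. Those with $w\ne0$ describe test particles with any other relative velocity.

\begin{theorem}\label{dust}
For any energy function, the angular deviations along a dust worldline are finite at all finite times, and the radial one is finite before the crossing time. At a crossing of order $n$, $\xi\to0$ if $w=0$, while for $w\neq0$
\begin{equation}
\xi=\frac{w}{(2n-1)K}\,s^{1-n}\,[1+o(1)].
\label{law}
\end{equation}
The worldline therefore ends gently if and only if the crossing is simple. Otherwise the endpoint is deformationally strong.
\end{theorem}

\begin{proof}
Reduction of order gives the exact solution
\begin{equation}
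\xi(t)=X(t)\left[\frac{\xi(t_0)}{X(t_0)}+w\int_{t_0}^t\frac{\dd\tilde t}{X(\tilde t)^2}\right].
\end{equation}
The same formula with $r$ in place of $X$ gives $\xi_\perp$, which is regular because $r>0$. By \eqref{order}, the integral is asymptotic to $s^{1-2n}/[(2n-1)K^2]$, which proves \eqref{law}.

A nontrivial radial or angular field that vanishes at an earlier time has a nonzero Wronskian. In the angular case, and in the radial case with $n=1$, its limit is then nonzero, so the limiting volume is nonzero for $n=1$.
\end{proof}

By the Lemma, the possible divergences are $s^{-1}$ and $s^{-2}$, driven by a tidal force $n(n-1)/s^2$. For comparison, radial infall into the Schwarzschild singularity gives $\xi\propto s^{-1/3}$. Theorems~\ref{critical} and~\ref{dust} together show that every star in Theorem~\ref{critical} contains a dust worldline with unbounded spaghettification.

For $\varepsilon=0$ the elongation has a closed form. Take two particles at relative rest at the bounce, with separation $\xi_B$, so that $w=-\dot X(\alpha)\xi_B$. For $\beta>1$, Eq.~\eqref{law} gives $\xi(t_1)/\xi_B=\dot X(\alpha)/\dot X(t_1)$. We evaluate this with \eqref{Xmarginal}, using $2\beta u_1=1+u_1^2$ and $2u_1\sqrt{\beta^2-1}=1-u_1^2$:
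\begin{equation}
\frac{\xi(t_1)}{\xi_B}=\frac{(1+u_1^2)^{5/3}}{1-u_1^2},\qquad u_1=\frac{t_1-\alpha}{T}.
\label{elongation}
\end{equation}
The elongation depends only on the delay between the bounce and the crossing. Since $\beta$ takes all values above $1$, the factor \eqref{elongation} takes every value in $(1,\infty)$ in each marginally bound star. Thus there is no uniform bound even among simple crossings. On the shell $\beta=1$ itself,
\begin{equation}
\xi\simeq\frac{2^{5/3}}{3}\,\frac{T}{t_1-t}\,\xi_B .
\end{equation}

\section{Tidal forces along arbitrary causal geodesics}

This section uses only the form \eqref{metric}, with $r(t,R)>0$ smooth. It applies equally to general relativity and to any effective LTB model of this form.

Let $\tau$ be an affine parameter along a future-directed causal geodesic, and let $L$ be its angular momentum. Put $E=\dd t/\dd\tau$ and $p=X\,\dd R/\dd\tau$. The geodesic equations reduce to
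\begin{align}
E^2&=p^2+\mu^2,\qquad \mu^2=\zeta+L^2/r^2,\\
\frac{\dd p}{\dd\tau}&=-\frac{\dot X}{X}Ep+\frac{WL^2}{r^3},\label{geodesic}
\end{align}
with $\zeta=1$ for timelike and $\zeta=0$ for null geodesics.

\begin{theorem}\label{causal}
Let a causal geodesic in the region $X>0$ approach a crossing point $(t_1,R_1)$, of any order. Then $E$ and $p$ have finite limits $E_1>0$ and $p_1$. Define at the endpoint
\begin{equation}
\Lambda=\dot X^2E_1^2+\frac{X'WL^2}{r^3}.
\end{equation}
If $p_1\ne0$ or $\Lambda\neq0$, the geodesic ends gently.
\end{theorem}

Suppose the crossing is simple and $p_1=0$. Then
\begin{equation}
\Lambda=\zeta\dot X^2+\frac{L^2}{r^2}\left(\dot X^2+\frac{X'W}{r}\right).
\end{equation}
Up to rotations, this vanishes for at most one causal direction, which is not radial. It never vanishes if $X'\ge0$. In particular, $X'=0$ at a local minimum of $t_1(R)$. So where shell crossing first sets in through a simple zero, \emph{every} causal geodesic ends gently. On a critical dust worldline $p_1=\Lambda=0$, and Theorem~\ref{dust} shows that the hypothesis cannot be dropped.

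\begin{proof}
\emph{Limits of $E$ and $p$.} Define the smooth function $V(t,R)=\int_{R_1}^R\dot X(t,\tilde R)\,\dd\tilde R$. If $\mu>0$, write $p=\mu\sinh\eta$ and $E=\mu\cosh\eta$. Using \eqref{geodesic} and $\dd r/\dd\tau=\dot rE+Wp$, we find along the geodesic
\begin{equation}
\frac{\dd(\eta+V)}{\dd t}=\int_{R_1}^R\!\ddot X\,\dd\tilde R+\frac{L^2}{\mu^2r^3}\,(W+\dot r\tanh\eta).
\end{equation}
The right side is bounded because $L^2/\mu^2\le r^2$. Since $V\to0$, the rapidity $\eta$ converges. For a radial null geodesic, $p=\pm E$, the same identity holds with $\pm\ln E$ in place of $\eta$ and without the last term. The limits therefore exist, and $\tau$ tends to a finite value $\tau_1$.

\emph{Size of the tidal force.} Up to sign, the nonzero components of the Riemann tensor in the comoving frame are
\begin{equation}
\frac{\ddot X}{X},\qquad\frac{\dot X\dot r-W'}{rX},\qquad\frac{\ddot r}{r},\qquad\frac{\dot r^2-\varepsilon}{r^2}.
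\end{equation}
The tangent vector has bounded components in this frame. For a timelike geodesic, so does every unit vector orthogonal to it. For a null geodesic the same holds if we represent the screen space by vectors orthogonal to $\partial_t$. In a parallel frame the Jacobi equation is thus $\dd^2J/\dd\tau^2=\mathcal TJ$, with $\|\mathcal T\|\le C/X$. We claim that
\begin{equation}
\int^{\tau_1}\frac{\tau_1-\tau}{X}\,\dd\tau<\infty .
\label{integral}
\end{equation}

\emph{The case $p_1\neq0$.} Here $R$ is eventually monotonic, and $\int\dd\tau/X=\int\dd R/p$ is finite. This implies \eqref{integral}.

\emph{The case $p_1=0$, $\Lambda\ne0$.} Put $z=(X,p)$ and $\dd\sigma=\dd\tau/X$. Then
\begin{equation}
\frac{\dd z}{\dd\sigma}=Mz,\qquad
M=\begin{pmatrix}\dot XE&X'\\ WL^2/r^3&-\dot XE\end{pmatrix}.
\end{equation}
The matrix $M$ converges to a traceless matrix $M_1$ with eigenvalues $\pm\sqrt\Lambda$. Since $z\to0$ while $\dd\ln|z|/\dd\sigma$ is bounded, we have $\sigma\to\infty$.

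As $X>0$, the polar angle $\vartheta$ of $z$ stays in $(-\pi/2,\pi/2)$. It satisfies $\dd\vartheta/\dd\sigma=G(\vartheta)+o(1)$, where $G$ vanishes exactly on the finitely many real eigendirections of $M_1$. For large $\sigma$, a level with $G\ne0$ can be crossed in only one direction. Hence $\vartheta$ converges, and its limit must be a zero of $G$.

Thus $\Lambda>0$, and $z/|z|$ tends to an eigenvector whose eigenvalue is $\lim\dd\ln|z|/\dd\sigma$. Because $z\to0$, this eigenvalue is $-\sqrt\Lambda$. The eigenvector is not $(0,\pm1)$, whose eigenvalue would be $-\dot XE_1\ge0$. It follows that
\begin{equation}
\frac{\dd X}{\dd\tau}=\frac{(Mz)_1}{z_1}\ \longrightarrow\ -\sqrt\Lambda .
\end{equation}
So $X\simeq\sqrt\Lambda\,(\tau_1-\tau)$, and \eqref{integral} holds again.

\emph{Jacobi fields.} We now use the standard double-integral argument (cf.~\cite{CK}). By \eqref{integral},
\begin{equation}
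I=\int_{\tau_0}^{\tau_1}(\tau_1-\tau)\|\mathcal T\|\,\dd\tau<\frac12
\end{equation}
for all $\tau_0$ close to $\tau_1$. The Jacobi equation is equivalent to
\begin{equation}
J(\tau)=J_{\rm lin}(\tau)+\int_{\tau_0}^\tau(\tau-\tilde\tau)\,\mathcal TJ\,\dd\tilde\tau ,
\end{equation}
where $J_{\rm lin}$ is affine in $\tau$. This gives $\sup|J|\le\sup|J_{\rm lin}|/(1-I)$, and $J$ has a limit by dominated convergence. For the matrix solution with $J_{\rm lin}=(\tau-\tau_0)\mathbf 1$,
\begin{equation}
\left\|\frac{J(\tau_1)}{\tau_1-\tau_0}-\mathbf 1\right\|\le\frac{I}{1-I}<1 .
\end{equation}
Its limiting determinant is therefore nonzero.
\end{proof}

\section{Finite separations at a critical shell}

The Jacobi equation is a linearization, so it remains to see what the divergence \eqref{law} means for two actual particles. Let the shell $R_*$ have a crossing of order two at time $t_*$. We set $k=1$ if $X'\ne0$ there, which is the generic case; for $\varepsilon=0$ it means $\beta'(R_*)\ne0$. We set $k=2$ if $X$ has a nondegenerate local minimum there, as in the Proposition.

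\begin{theorem}\label{finite}
Let a test particle leave the shell $R_*$ radially at time $t_0$, with small rapidity $\eta_0>0$ relative to the dust, toward a side on which $X(t_*,\cdot)>0$. It meets no crossing up to time $t_*$. Its proper distance $\ell$ from the shell, on the slice $t=t_*$, satisfies
\begin{equation}
c\,\eta_0^{\nu}\le\ell\le C\,\eta_0^{\nu},\qquad \nu=\frac{2k+2}{3k+2},
\end{equation}
with positive constants independent of $\eta_0$.
\end{theorem}

The proof is in Appendix~\ref{appFinite}. At any fixed earlier time the distance is of order $\eta_0$. The amplification therefore grows as $\eta_0^{-1/5}$ for $k=1$ and as $\eta_0^{-1/4}$ for $k=2$. The two particles stay a finite distance apart, but the factor by which their separation grows is unbounded in the exact geodesic flow.

\section{Conclusions}

Whether spaghettification along the dust flow is gentle is decided by the order of the crossing. At simple crossings, the conclusion of \cite{Fazzini} extends to every energy function and to all causal geodesics, with at most one direction of arrival left undecided. At degenerate crossings it fails. These crossings are an effect of the holonomy corrections: a crossing at the maximal Hubble rate is necessarily degenerate, and continuity between the regular center and the outer layers forces a critical shell to exist. Finiteness of geodesic deviation therefore cannot justify a continuation through all effective SCSs. What does survive, at crossings of every order, is that freely falling particles and light rays arrive with finite energy in the dust frame.

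These statements concern the effective LTB solution up to the crossing time of each shell. We have not constructed a continuation or included pressure. The existence of a critical shell is stable, whereas the example in which it is the first singularity is fine-tuned. Finally, Eq.~\eqref{beta} places the critical shell of a dilute marginally bound star where $\bar\rho/\rho_0-1\simeq2\sqrt{\bar\rho/\rho_c}$. Unless the core is very nearly uniform, this shell encloses little mass, and corrections beyond the effective description may be important there.

\appendix

\section{The order of a crossing}
\label{appLemma}

Differentiating \eqref{system} with respect to $R$ gives
\begin{align}
\dot r'&=-\tfrac12f_br'-\tfrac12rf_{bb}b',\label{A1}\\
\dot b'&=\frac{F'}{2r^3}-\frac{3Fr'}{2r^4}+f_bb' .\label{A2}
\end{align}
At $r'=0$, Eq.~\eqref{A1} is \eqref{first}. Its time derivative at such a point is
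\begin{equation}
\ddot r'=-\tfrac12f_b\dot r'-\tfrac12\dot rf_{bb}b'-\tfrac12rNf_{bbb}b'-\tfrac12rf_{bb}\dot b' .
\end{equation}
The first two terms each equal $rf_bf_{bb}b'/4$. They cancel against the contribution of $f_bb'$ in \eqref{A2}, which leaves \eqref{second}.

In general relativity $\ddot r'=-F'/(2r^2)<0$. If also $\dot r'=0$, then $r'$ would be negative just before its first zero, which is impossible.

In the effective theory $f_{bb}=2(1-2\Delta f)$ and $f_{bbb}=-4\Delta f_b$ never vanish together, and $N>0$. A degenerate crossing requires $f_{bb}b'=0$. If exactly one of the two factors vanishes, \eqref{second} is nonzero and $n=2$. If both vanish, then $r'=O(s^3)$, and \eqref{A2} gives
\begin{equation}
f_{bb}b'=\frac{Nf_{bbb}F'}{2r^3}\,s^2+O(s^3).
\end{equation}
Inserting this in \eqref{A1}, we find $\partial_t^3r'=-Nf_{bbb}F'/(2r^2)\ne0$, so $n=3$.

At a simple crossing $\dot r'<0$, so $b'$ has the sign of $f_{bb}$. On an expanding shell $f_b<0$, hence $f_{bbb}>0$. Both terms of \eqref{second} then have the sign of $-f_{bb}$, which is the sign of $Q-1/(2\Delta)$.

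\section{Stars released from rest}
\label{appRest}

For $b_0=0$, the constraint and the rate $N$ are
\begin{equation}
\hat F\,\frac{1-a}{a^3}=f(b),\qquad N=\hat F\,\frac{3-2a}{2a^3}.
\end{equation}
They determine $a\in(0,1]$ and $N$ as smooth functions of $(b,\hat F)$. At fixed $b$,
\begin{equation}
\frac{\partial\ln a}{\partial\ln\hat F}=\frac{1-a}{3-2a},\qquad
\frac{\partial\ln N}{\partial\ln\hat F}=\frac{a}{(3-2a)^2}.
\end{equation}
At the surface $F'=0$, so $R\hat F'/\hat F=-3$. Using $t_h-t_0=\int_0^{b_h}\dd b/N$ and $r_h=Ra_h$, we obtain at $R=R_s$
\begin{equation}
R\,t_h'=3\int_{t_0}^{t_h}\frac{a\,\dd t}{(3-2a)^2},\qquad
\frac{R\,r_h'}{r_h}=\frac{a_h}{3-2a_h}.
\end{equation}
During the contraction $a$ passes through all of $[a_h,1]$, and $a\,\dd t\ge2\sqrt\Delta\,|\dd a|$. Hence
\begin{equation}
R\,t_h'\ge6\sqrt\Delta\int_{a_h}^1\frac{\dd a}{(3-2a)^2}=6\sqrt\Delta\,\frac{1-a_h}{3-2a_h},
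\end{equation}
and therefore
\begin{equation}
R\,\Phi'\ge2\sqrt\Delta\,\frac{3-4a_h}{3-2a_h}.
\end{equation}
This is positive if $a_h<3/4$. The constraint at $b_h$ gives $\bar\rho/\rho_c=a_h^3/[2(1-a_h)]$, which increases with $a_h$ and equals $27/32$ at $a_h=3/4$.

\section{A star whose first singularity is degenerate}
\label{appFirst}

Take $\varepsilon=0$ and label the shells by $y=\ln(F/F_*)$, with $F_*>0$ arbitrary. Then $\beta=\dd A/\dd y$ and $R^3=F\Delta(1+A^2)$, which give
\begin{equation}
\frac{\rho_c}{\rho_0}=1+A^2+2A\beta .
\label{profile}
\end{equation}
Choose a smooth positive function $\beta$ on $(-\infty,2]$ with the following properties:
\begin{enumerate}
\item it is proportional to $e^{2y/3}$ for very negative $y$, and nondecreasing for $y\le0$;
\item its unique global maximum is $\beta(0)=1$, and this maximum is nondegenerate;
\item $\beta>1/2$ and $\dd\beta/\dd y>-1/2$ on $[0,2]$.
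\end{enumerate}
Set $A=A_0+\int_{-\infty}^y\beta\,\dd\tilde y$, with $A_0>0$ arbitrary.

Near the center, $A$ and $R^2$ are smooth functions of $F^{2/3}$, and the second is invertible. So $\rho_0$ is smooth in $R^2$. The $y$-derivative of \eqref{profile} is $2\beta^2+2A(\beta+\dd\beta/\dd y)>0$, so $\rho_0$ decreases. We continue it beyond $y=2$ as any smooth function that decreases to zero at a finite radius.

For $y\le2$, the sign of \eqref{Xmarginal} is that of $(u-1)^2+2u(1-\beta)$. This is positive except at $y=0$, $u=1$, where it has a nondegenerate minimum. This point defines $R_*$ and $t_*=\alpha(R_*)+T$.

Since the density decreases, $\alpha'>0$ for $R>0$. Also $A(2)>A(0)+1$ by the third property. All shells with $y\ge2$ or in the vacuum exterior therefore bounce after $t_*$. Before the bounce $u<0$, so that
\begin{equation}
\frac{r'}{r}=\frac{F'}{3F}-\frac{2u\,\alpha'}{3T(1+u^2)}>0 .
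\end{equation}
Taking $A_0$ and $F_*$ large completes the proof of the Proposition.

\section{The finite-separation law}
\label{appFinite}

Let $x=\pm(R-R_*)$ increase in the direction of motion, and let $s=t_*-t$. The symbols $\lesssim$ and $\asymp$ denote one- and two-sided bounds with constants independent of $\eta_0$. On a rectangle $0\le s\le t_*-t_0$, $0\le x\le x_0$, with $x_0$ small, Taylor's theorem gives
\begin{equation}
X\asymp s^2+x^k,\quad|\dot X|\lesssim s+x,\quad|\partial_xX|\lesssim(s+x)^{k-1}.
\end{equation}
With $P=X\sinh\eta$, the exact radial geodesic equations imply
\begin{equation}
\frac{\dd x}{\dd t}=\frac{\tanh\eta}{X},\quad
\dd\eta=-\dot X\,\dd x,\quad
\dd\ln P=\frac{\partial_xX}{X}\,\dd x .
\end{equation}
By uniqueness $\eta$ cannot vanish while $X>0$, so $x$ increases. Initially $P=P_0\asymp\eta_0$. Define $\delta$ by $\eta_0=\delta^{3+2/k}$, and let $B\ge1$ be a constant to be fixed.

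First consider $s\ge B\delta$. As long as $x\le\min(x_0,s^{2/k})$ and $1/2\le P/P_0\le2$, we have $X\asymp s^2$. Then $\sinh\eta\lesssim\delta^{1+2/k}$ and $\dd x/\dd t\asymp\eta_0/s^4$. Integrating, and using $6-k=3+2/k$ for $k=1,2$, we find
\begin{align}
x&\lesssim\eta_0s^{-3}=s^{2/k}(\delta/s)^{3+2/k},\\
|\ln(P/P_0)|&\lesssim\eta_0s^{k-6}=(\delta/s)^{3+2/k},
\end{align}
with constants independent of $B$. For $B$ large and then $\delta$ small, these bounds strictly improve the assumed ones, which therefore hold down to $s=B\delta$. We now fix $B$. Integrating $\dd x/\dd t$ over $B\delta\le s\le2B\delta$ gives a matching lower bound on $x$. At $s=B\delta$ we thus have
\begin{equation}
x\asymp\delta^{2/k},\qquad\eta\lesssim\delta^{1+2/k}.
\end{equation}

Next consider $0\le s\le B\delta$. Here $X\gtrsim x^k>0$, and integrating the equation for $\eta$ gives
\begin{equation}
x^k\,\frac{\dd x}{\dd t}\lesssim\eta\lesssim\delta^{1+2/k}+\delta x+x^2 .
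\end{equation}
Put $x=\delta^{2/k}q$. Since $k\le2$,
\begin{equation}
\delta\,\frac{\dd q^{k+1}}{\dd t}\lesssim1+q+q^2\lesssim1+q^{k+1}.
\end{equation}
The interval has length $B\delta$, so Gr\"onwall's inequality keeps $q$ bounded. In particular, the particle stays in the rectangle. As $x$ increases, $x(t_*)\asymp\delta^{2/k}$, and
\begin{equation}
\ell=\int_0^{x(t_*)}X(t_*,x)\,\dd x\asymp\delta^{2+2/k}=\eta_0^{(2k+2)/(3k+2)} .
\end{equation}

\begin{thebibliography}{99}
\bibitem{HL} C.~Hellaby and K.~Lake, Astrophys. J. \textbf{290}, 381 (1985).
\bibitem{Tipler} F.~J.~Tipler, Phys. Lett. A \textbf{64}, 8 (1977).
\bibitem{Newman} R.~P.~A.~C.~Newman, Class. Quantum Grav. \textbf{3}, 527 (1986).
\bibitem{Nolan} B.~C.~Nolan, Phys. Rev. D \textbf{60}, 024014 (1999).
\bibitem{SL} P.~Szekeres and A.~Lun, J. Austral. Math. Soc. B \textbf{41}, 167 (1999).
\bibitem{Bick} D.~Bick, \emph{Caustics in the spherically symmetric Einstein-dust system}, arXiv:2512.07812.
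\bibitem{APS} A.~Ashtekar, T.~Paw{\l}owski and P.~Singh, Phys. Rev. D \textbf{74}, 084003 (2006).
\bibitem{HKSW} V.~Husain, J.~G.~Kelly, R.~Santacruz and E.~Wilson-Ewing, Phys. Rev. D \textbf{106}, 024014 (2022).
\bibitem{GLSW} K.~Giesel, H.~Liu, P.~Singh and S.~A.~Weigl, \emph{Generalized analysis of a dust collapse in effective loop quantum gravity: fate of shocks and covariance}, arXiv:2308.10953.
\bibitem{FHW} F.~Fazzini, V.~Husain and E.~Wilson-Ewing, \emph{Shell-crossings and shock formation during gravitational collapse in effective loop quantum gravity}, arXiv:2312.02032.
\bibitem{CFW} L.~Cipriani, F.~Fazzini and E.~Wilson-Ewing, \emph{Gravitational collapse in effective loop quantum gravity: beyond marginally bound configurations}, arXiv:2404.04192.
\bibitem{GLR} K.~Giesel, H.~Liu and E.~Rullit, \emph{Investigation of the gravitational dust collapse of the LQG-inspired effective asymmetric bounce model}, arXiv:2602.15227.
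\bibitem{FGR} F.~Fazzini, K.~Giesel and E.~Rullit, \emph{Formation of shell-crossing singularities in effective gravitational collapse models with bounded and unbounded polymerizations}, arXiv:2604.13716.
\bibitem{BF} M.~Bobula and F.~Fazzini, \emph{Quantum gravitational stellar evolution beyond shell-crossing singularities}, arXiv:2601.18618.
\bibitem{Fazzini} F.~Fazzini, \emph{Gentle spaghettification in effective LQG dust collapse}, arXiv:2502.20187.
\bibitem{IQ} A.~Idrissov and H.~Quevedo, \emph{Tidal forces in the quantum Oppenheimer--Snyder black hole}, arXiv:2609.03278.
\bibitem{Ori} A.~Ori, Phys. Rev. D \textbf{61}, 064016 (2000).
\bibitem{CK} C.~J.~S.~Clarke and A.~Kr\'olak, J. Geom. Phys. \textbf{2}, 127 (1985).
\end{thebibliography}

\end{document}
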